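\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ue}{u_{\mathrm e}}
\newcommand{\ur}{u_{\mathrm r}}
\newcommand{\pb}{\bar p}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Completing partial $k$-star designs of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-star design of order $n$ and index $\la$} is a decomposition of the $\la$-fold complete multigraph on $n$ vertices into copies of $K_{1,k}$. De Vas Gunasekara and Horsley found the size of a smallest partial design of index $1$ that cannot be completed, and proposed the same problem for higher indices. We solve it exactly for all $k\ge2$, all $\la\ge2$ and every order at which a design exists.
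\end{abstract}

\section{Introduction}

How many blocks of a design can be prescribed arbitrarily? The model answer is the conjecture of Evans \cite{Evans}, proved by Smetaniuk \cite{Sme} and by Andersen and Hilton \cite{AH}, that a partial latin square of order $n$ with fewer than $n$ entries can be completed. De Vas Gunasekara and Horsley proved results of this kind for block designs \cite{DHblock} and for star designs \cite{DH}. The related problem in which new vertices may be added to a partial star design is studied in \cite{DHembed,HR,NR}. The main theorem of \cite{DH} says that, whenever $K_n$ has a decomposition into $k$-stars and $n>1$, the largest number of edge-disjoint $k$-stars that can always be extended to such a decomposition is $\frac{2(n-1)}k-2$ if $n\equiv1\pmod k$, and $2\lfloor\frac{n-2}k\rfloor-1$ otherwise. That paper ends by proposing the problem for complete multigraphs. We know of no earlier progress on this problem, and here we solve it in full.

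A \emph{$k$-star} is a copy of $K_{1,k}$. It has one \emph{centre} and $k$ \emph{leaves}. A \emph{partial $k$-star design of order $n$ and index $\la$} consists of an $n$-set $V$ and a multiset $\A$ of $k$-stars on $V$ in which each pair of vertices occurs as an edge at most $\la$ times. It is a \emph{design} if each pair occurs exactly $\la$ times, and it is \emph{completable} if stars can be added to make it a design on $V$. Throughout, $k,\la,n\ge2$. Tarsi \cite{Tarsi79} proved that a design exists if and only if $k$ divides $\la\binom n2$ and
\[n\ge k+1\ \text{ if $\la$ is even},\qquad n\ge k+1+k/\la\ \text{ if $\la$ is odd}.\]
We call such orders \emph{feasible}. At other orders nothing is completable. Put
\begin{gather*}
s=n-k-1,\qquad \kappa=\max(k-s,1),\qquad \ell=\lfloor\la/2\rfloor,\qquad \ell'=\lceil\la/2\rceil,\qquad \eps=\ell'-\ell,\\
\omega=\frac{\la s(s+1)}{2k},\qquad \omega_0=\omega-\frac{\eps(k-1)}2 .
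\end{gather*}
Our answer involves two thresholds. The first comes from a pair of vertices whose edges cannot all be covered:
\[\ue=1+\min_{0\le i\le\la-1}\left(\fl{\frac{\la s+\kappa i}k}+\fl{\frac{\la s+\kappa(\la-1-i)}k}\right).\]
The second comes from a repeated star. For $s<k$, let $\ur$ be the largest integer $m$ for which there are $i\in\{0,\ldots,\ell\}$ and $\eta\in\{0,\eps\}$ with
\begin{equation}\label{E:ur}
\kappa i\le k(\la-m),\qquad m\le\ell+\omega_0+(s-1)i+\eta,\qquad \omega_0\ge\max(0,m+i-\la)\ \text{ if }\eta=1 .
\end{equation}

\begin{theorem}\label{T:main}
Let $k\ge2$ and $\la\ge2$, let $n$ be feasible, and define
\[u_\la(n,k)=\begin{cases}
\max\left(\fl{\frac{\la(2s+1)}k},\,2\fl{\frac{\la s}k}+1\right)&\text{if $n\ge2k+1$,}\\[1mm]
\min(\ue,\,\ell'+\omega_0)&\text{if $n\le2k$ and $\omega_0\ge\ell$,}\\[1mm]
\fl{\frac{\la s+3}{s+1}}&\text{if $\la$ is even and $\omega_0=1<\ell$,}\\[1mm]
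\ur&\text{otherwise.}
\end{cases}\]
Every partial $k$-star design of order $n$ and index $\la$ with at most $u_\la(n,k)$ stars is completable, and some such partial design with $u_\la(n,k)+1$ stars is not.
\end{theorem}

We have $\omega_0\ge\ell$ whenever $n\ge2k$, so the last two cases concern only orders at which no design of index $1$ exists. The theorem confirms the suggestion in \cite{DH} that $\la$-fold copies of the extremal examples of index $1$ need not be extremal. For instance, if $n\ge 2k+1$ and $n\equiv1\pmod k$, those copies have $2\la s/k+\la$ stars, whereas the minimum is $2\la s/k+\max(1,\lfloor\la/k\rfloor)+1$.

Section~\ref{S:examples} gives the uncompletable partial designs, and Section~\ref{S:strategy} sets up our method for finding completions. We apply it to small, intermediate and large orders in Sections~\ref{S:small}, \ref{S:mid} and \ref{S:large}.

\section{Uncompletable partial designs}\label{S:examples}

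From now on $n$ is feasible. We write $z^+=\max(z,0)$. When a function of vertices is given a set as an argument, we mean the sum over that set. A star \emph{misses} the $s$ vertices that it does not contain. The number of stars in a design is
\begin{equation}\label{E:M}
M=\tfrac{\la n(k+s)}{2k}=\tfrac\la2(n+s)+\omega=n\ell'+s\ell+\omega_0-\eps=k\ell'+s\la+\ell+\omega_0 .
\end{equation}
So $\omega_0$ and $2\omega$ are integers. If $v$ is the centre of $f(v)$ stars of a design, then counting the edges at $v$ shows that
\begin{equation}\label{E:miss}
\text{exactly $\omega_0+(k-1)(f(v)-\ell)$ stars miss $v$.}
\end{equation}

We record some facts about the thresholds. Since $\la s+\kappa i\ge ki$ for $i\le\la$, we have $\ue\ge\la$. If $s<k$, taking $i=0$ gives $k\ue\le\la(k+s)$. If $s\ge k$, then $\ue$ equals the first expression in Theorem~\ref{T:main}. Indeed, write $\la s=qk+r$ with $0\le r<k$. The two floors in $\ue$ are each at least $q$, their sum is at least $(2\la s+\la+1-2k)/k$, and $i=\min(\la-1,k-1-r)$ attains the resulting bound. Hence
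\begin{equation}\label{E:km}
k\ue\le2\la s+\max(\la,k)\qquad\text{if }s\ge k.
\end{equation}
Finally, \eqref{E:ur} gives $\ur<\la$ when $\omega_0<\ell$. So $u_\la(n,k)<\la$ in the last two cases of the theorem, and $u_\la(n,k)\le\ue$ in all cases.

Our first examples, like those in \cite{DH}, restrict the stars available at both ends of an edge.

\begin{lemma}\label{L:ex1}
If $s\ge1$, there is an uncompletable partial design with $\ue+1$ stars.
\end{lemma}

\begin{proof}
Fix vertices $x,y$ and let $W=V\setminus\{x,y\}$. All our stars will be centred at $x$ or $y$ and have their leaves in $W$.

Suppose first that $k=2\le s$. We can place $\ue+1=\la s+\ell+1\le2\lfloor\la(s+1)/2\rfloor$ such stars. Fewer than $\la$ edges then remain between $\{x,y\}$ and $W$, and every star containing an edge $xy$ needs one of them.

In the other cases, take $i+i'=\la-1$ attaining the minimum in $\ue$, and let $\alpha=\lfloor(\la s+\kappa i')/k\rfloor+1$. We place $\alpha$ stars at $x$ so that at most $i$ further stars at $x$ can contain $y$. Doing the same at $y$, with $i$ and $i'$ exchanged, proves the lemma.

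If $s<k$, take $\alpha\le\la$ copies of one star. A further star at $x$ containing $y$ shares at least $\kappa$ leaves with it, and $k(\la-\alpha)<\kappa(i+1)$.

If $s\ge k\ge3$, fix $U\subseteq W$ of size $s+1$. Take $\min(k\alpha,\la(s+1))$ edges from $x$ to $U$, spread as evenly as possible. Bring the total to $k\alpha$ with at most $k-1$ edges from $x$ to the $k-2$ vertices of $W\setminus U$, at most two to each. No multiplicity exceeds $\alpha$, so these edges split into $\alpha$ stars. At most $i$ edges from $x$ to $U$ remain, and every further star at $x$ needs one.
\end{proof}

The other examples force a completion to have more than $M$ stars.

\begin{lemma}\label{L:ex2}
There is an uncompletable partial design with $u_\la(n,k)+1$ stars.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:ex1} we may assume that $s<k$ and $u_\la(n,k)<\ue$. Suppose that no edge inside some set of $r\ge2$ vertices has been used. A completion adds at least $\la$ stars at any two of these vertices together. So it adds at least $r\ell'-\eps$ stars centred in the set.

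\case{Case 1.} Suppose $\omega_0\ge\ell$, and let $m=\ell'+\omega_0+1$, so that $\la<m<2\la$. Take $\la$ copies of a star with centre $x$. Add $m-\la$ copies of a star with the same leaves, centred at a vertex that the first star misses. No star can be added at $x$, so at least $\la$ must be added at each of the $s$ missed vertices. Thus $M\ge m+s\la+k\ell'-\eps$, contrary to \eqref{E:M}.

\case{Case 2.} Suppose $\la$ is even and $\omega_0=1<\ell$, so that $k=\ell s(s+1)$. Let $m=u_\la(n,k)+1\le\la$. Take $m$ stars at $x$ that all miss a vertex $y$, such that $\lfloor(s-1)m/2\rfloor$ other vertices are each missed twice. (List the stars cyclically $s-1$ times and pair off consecutive entries.) In a completion, \eqref{E:miss} gives $f\ge\ell$ everywhere and $f\ge\ell+1$ at those other vertices. Also $f(x)+f(y)\ge m+\la$. Hence $M-n\ell\ge\lfloor(s+1)m/2\rfloor\ge s\ell+2$, contrary to \eqref{E:M}.

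\case{Case 3.} Otherwise, it suffices to show that \eqref{E:ur} can be satisfied whenever a design contains $m$ copies of a star. Let $i$ be the number of further stars at its centre $x$. Each shares at least $\kappa$ leaves with the repeated star, so $\kappa i\le k(\la-m)$.

If $i>\ell$, then $M\ge m+i+(n-1)\ell'-\eps$. This gives $m\le s\ell+\omega_0$, so \eqref{E:ur} holds with $(\ell,0)$ in place of $(i,\eta)$.

If $i\le\ell$, let $\eta=1$ if fewer than $k\ell'$ stars are centred at the leaves, and $\eta=0$ otherwise. Then $M\ge m+i+s(\la-i)+k\ell'-\eta$, which is the second condition. If $\eta=1$, then $\la$ is odd and some leaf is the centre of at most $\ell$ stars. At least $m+i-\la$ stars at $x$ miss this leaf, so \eqref{E:miss} gives the third condition.
\end{proof}

\section{Strategy and preliminary results}\label{S:strategy}

Let $(V,\A)$ be a partial design with $m\le u_\la(n,k)$ stars. Edges in these stars are \emph{used}, and the other edges of $\la K_n$ form the \emph{leftover} $L$. If $s=0$, then $\la=2\ell$ and $m\le\ell$, and the design with $\ell$ stars at every vertex is a completion. So assume $s\ge1$.

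As in \cite{DH}, we may add stars until $m=u_\la(n,k)$. Indeed, if $L$ contains no $k$-star, then every vertex has at most $k-1$ neighbours in $L$, and so $km\ge\la n(s+1)/2\ge k\ue$. \emph{For the rest of the paper, $m=u_\la(n,k)$.}

Let $c(u)$ be the number of stars of $\A$ centred at $u$. Of these, $a(u\to v)$ contain $v$ and $b(u,v)$ miss $v$. Put $a(uv)=a(u\to v)+a(v\to u)$, so that $\mu(uv)=\la-a(uv)$ is the multiplicity of $uv$ in $L$. We write $a(u,U)$ and $\mu(u,U)$ for sums over $v\in U$, and $a(u)$ for the number of used edges at $u$. For $T\subseteq V$, let $a(T)$ and $e(T)$ count the used and unused edges inside $T$, and let $a^*(T)$ count the used edges meeting $T$. Unless we say otherwise,
\[S=V\setminus T,\qquad t=|T|,\qquad j=|S|,\qquad K=k-j=t-s-1.\]
Let $P(x)$ be the largest number of edge-disjoint $k$-stars of $L$ centred at $x$.

\begin{lemma}\label{L:edge}
$P(x)+P(y)\ge\mu(xy)$ for all distinct $x,y\in V$.
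\end{lemma}

\begin{proof}
Suppose not, and choose $i\ge P(x)$ and $i'\ge P(y)$ with $i+i'=\la-1$. There are $h$ edge-disjoint stars at $x$ if and only if $\sum_v\min(h,\mu(xv))\ge kh$. Let $W=V\setminus\{x,y\}$. Since $P(x)<\mu(xy)$, we have $\sum_{v\in W}\min(h,\mu(xv))<(k-1)h$ for $h=P(x)+1$, and hence for $h=i+1$. So $U=\{v\in W:\mu(xv)\le i\}$ has size $s+r$ for some $r\ge1$, and $\mu(x,U)<r(i+1)$. Therefore
\[\min(k,s+r)\,c(x)+c(W)\ge a(x,U)>\la s+ri'.\]
Let $\alpha=c(x)+\lfloor c(W)/2\rfloor$. Then $\min(k,s+r)\alpha\ge\la s+ri'$, strictly if $c(W)$ is even. It follows that $k\alpha\ge\la s+\kappa i'$, again strictly if $c(W)$ is even. This is clear if $r\ge\kappa$ or $\alpha\ge\la$, and otherwise it follows from $r(\alpha-i')\ge s(\la-\alpha)>0$. The same holds for $\beta=c(y)+\lfloor c(W)/2\rfloor$ and $i$.

If $c(W)$ is even, we obtain $m=\alpha+\beta>\ue$. If it is odd, we may assume $i\ge1$ because $\la\ge2$. Then $k\beta>\la s+\kappa(i-1)$ and $k(\alpha+1)>\la s+\kappa(i'+1)$, so $m=\alpha+\beta+1>\ue$. Both are contradictions.
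\end{proof}

\begin{lemma}\label{L:k2}
If $k=2$ and $n\ge5$, then $(V,\A)$ is completable.
\end{lemma}

\begin{proof}
Here $2m\le\la(2n-5)$. We need a perfect matching in the graph whose vertices are the edges of $L$, two being adjacent when they share exactly one end. Suppose there is none. By Tutte's theorem \cite{Tutte}, there is a set $F$ of edges with $\la\alpha+\beta\ge|F|+2$, where $L-F$ has $\alpha$ components with two vertices and $\beta$ larger components with an odd number of edges. In particular $\alpha\ge1$ or $\beta\ge2$.

Let $2(n-2)+Y$ be the number of pairs of vertices in different components of $L-F$. Then $Y\ge4(\alpha+\beta-2)^+$, and $Y\ge2$ if $(\alpha,\beta)=(2,0)$. Every edge on such a pair is used or lies in $F$. Hence $2m\ge\la(2n-5)+\la(Y+1-\alpha)-\beta+2>\la(2n-5)$, a contradiction.
\end{proof}

In the remaining cases we follow the plan of \cite{DH}: prescribe the number $p(v)$ of new stars at each vertex, and then check a Hall-type condition. For a function $p:V\to\mathbb Z^{\ge0}$ put
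\begin{align*}
\Delta_p(T)&=e(T)+\sum_{u\in T,\,v\in S}\min(p(u),\mu(uv))-kp(T),\\
\Phi_p(S)&=kp(S)-e(S)-\sum_{u\in T,\,v\in S}(\mu(uv)-p(u))^+ ,
\end{align*}
so that $\Delta_p(T)=\Phi_p(S)+k(M-m-p(V))$. The set $T$ is \emph{bad} if $\Delta_p(T)<0$. We call $p$
\begin{itemize}
\item \emph{precentral} if $p(V)=M-m$;
\item a \emph{cover} if $p(u)+p(v)\ge\mu(uv)$ for all distinct $u,v$;
\item \emph{solid} if it is a cover and $\Phi_p(S)\ge0$ whenever $|S|\le k-1$.
\end{itemize}
Increasing a solid function leaves it solid. The set $\{x\}$ is bad exactly when $p(x)>P(x)$. With any $p$ we associate the functions
\[d=\la-p,\qquad f=c+p,\qquad g=f-\la/2,\qquad E=(f-\la)^+ .\]
The next result is Hoffman's theorem \cite{Hoffman}, in the packing form given by Cameron and Horsley \cite[Theorem 2 and Section 2]{CH}. For simple graphs see also \cite{Tarsi81}.

\begin{theorem}[\cite{CH,Hoffman}]\label{T:hall}
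Let $p$ be a cover. Then $L$ contains edge-disjoint $k$-stars with $p(v)$ centred at each $v$ if and only if no set is bad.
\end{theorem}

Thus \emph{it suffices to find a solid precentral function with no minimal bad set of size at most $s+1$}. We first collect tools for small sets. Call $T$ \emph{short} for $p$ if, for each $u\in T$, fewer than $k$ vertices $v\in S$ have $\mu(uv)\ge p(u)$. Let $\tau_t=\la t(2s+1-t)/2$. This is nondecreasing for $t\le s+1$, and $\tau_1=\la s$, $\tau_2=\la(2s-1)$ and $\tau_3=\la(3s-3)$.

\begin{lemma}\label{L:short}
\begin{itemize}
\item[\textup{(i)}] If $T$ is a minimal bad set, then $\sum_{v\in S}\min(p(u),\mu(uv))<kp(u)$ for each $u\in T$. So $T$ is short and $p>0$ on $T$.
\item[\textup{(ii)}] A union of short sets is short. If $T$ is short for $p$ and $p'\ge p$ on $T$, then $T$ is short for $p'$ and $\Delta_{p'}(T)\le\Delta_p(T)-p'(T)+p(T)$.
\item[\textup{(iii)}] If $p\le\la$ and $T$ is short, then $\Delta(T)\ge\tau_t-a^*(T)+d(T)$.
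\item[\textup{(iv)}] If $p$ is a cover, then $\Delta(T\cup T')+\Delta(T\cap T')\le\Delta(T)+\Delta(T')$.
\item[\textup{(v)}] If $p(x)+p(y)=\mu(xy)$, then $\Delta(\{x,y\})=\Delta(\{x\})+\Delta(\{y\})$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from
\begin{equation}\label{E:diff}
\Delta(T)-\Delta(T-u)=\sum_{w\in T-u}(\mu(uw)-p(w))^++\sum_{v\in S}\min(p(u),\mu(uv))-kp(u).
\end{equation}
For (ii), increasing $p(u)$ by one adds at most $k-1$ to the sum in $\Delta(T)$ and adds $k$ to $kp(T)$. Taking $p'\equiv\la$ gives (iii). Parts (iv) and (v) hold for the contribution of each pair of vertices separately.
\end{proof}

\begin{lemma}\label{L:pair}
Let $X=\{x,y\}$ and let $h$ be an integer with $\min(h,P(x))+\min(h,P(y))\ge\mu(xy)$. There are values $\pi_x,\pi_y\le h$ for $p$ on $X$ such that $\pi_x+\pi_y\ge\mu(xy)$, no subset of $X$ is bad, and
\begin{equation}\label{E:sat}
\sum_{v\notin X}\min(\pi_u+1,\mu(uv))<k(\pi_u+1)\qquad\text{for each $u\in X$ with $\pi_u<h$.}
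\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:short}(v), some values with sum $\mu(xy)$ satisfy everything except perhaps \eqref{E:sat}. Increase them as far as possible and apply Lemma~\ref{L:short}(i).
\end{proof}

When $s<k$ we need a bound that takes account of the stars. Let $\gamma(T)$ be the sum of $a(v\to u)$ over those $u\in T$ and $v\in S$ for which $\mu(uv)<p(u)$. Clearly $\gamma(T)\le t\,c(S)$.

\begin{lemma}\label{L:load}
Let $s<k$ and $p\le\la$. If $T$ is short, then
\begin{equation}\label{E:load}
\Delta(T)\ge\tau_t-sm-\kappa E(T)+\bigl(s\,c(S)-\gamma(T)\bigr)+\sum_{u\in T}\min\bigl(b(u,T-u),d(u)\bigr).
\end{equation}
If $T$ is a minimal bad set and $u\in T$ has $E(u)=0$, then
\begin{equation}\label{E:light}
c(S)>(s+1-t)(\la-c(u)).
\end{equation}
\end{lemma}

\begin{proof}
For $u\in T$, the set $U_u=\{v\in S:\mu(uv)<p(u)\}$ has size $s+1-t+r_u$ with $r_u\ge1$, and
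\[\Delta(T)=e(T)+\sum_{u\in T}\bigl(\mu(u,U_u)-r_up(u)\bigr)=\tau_t-a(T)-\sum_{u\in T}\bigl(a(u,U_u)-r_ud(u)\bigr).\]
Stars centred in $S$ supply $\gamma(T)$ of the used edges counted here. Stars at $u\in T$ supply at most $kc(u)$, and also at most $(s+r_u)c(u)-b(u,T-u)$. Use the first bound if $r_u>\kappa$ and the second otherwise. After subtracting $r_ud(u)$, we get at most $sc(u)+\kappa E(u)-\min(b(u,T-u),d(u))$. This proves \eqref{E:load}.

For \eqref{E:light}, Lemma~\ref{L:short}(i) gives $|U_u|(\la-c(u))-c(S)\le\mu(u,U_u)<r_up(u)\le r_u(\la-c(u))$.
\end{proof}

We have two ways of showing that a function is solid. The first is a direct calculation.

\begin{lemma}\label{L:phi}
Let $p$ be a precentral cover and let $\chi(u,v)=f(u)+a(v\to u)-\la$. Then
\begin{equation}\label{E:phi}
\Phi(S)=Kg(S)+j\omega-\sum_{u\in T,\,v\in S}\max\bigl(b(u,v),\chi(u,v)\bigr),
\end{equation}
and $\chi(u,v)-b(u,v)=p(u)-\mu(uv)$. If $S$ is minimal with $\Phi(S)<0$ and $j\le k+1$, then for each $v\in S$ at most $s-1$ vertices $u\in T$ have $p(u)\ge\mu(uv)$.
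\end{lemma}

\begin{proof}
We have $kc(T)=a(T)+\sum_{u\in T,v\in S}a(u\to v)$ and $\min(p(u),\mu(uv))+a(u\to v)=f(u)-\max(b,\chi)$. Hence $\Phi(S)=\Delta(T)=\la\binom t2-Kf(T)-\sum\max(b,\chi)$. Substituting $f(T)=\frac\la2(t+s)+\omega-g(S)$ and $t=K+s+1$ gives \eqref{E:phi}.

For the last claim, $\Phi(S)<\Phi(S-v)$ and
\begin{equation}\label{E:phidiff}
\Phi(S)-\Phi(S-v)\ge(K+1)p(v)-\sum_{u\in T}(\mu(uv)-p(u))^+ .
\end{equation}
Each of the $K+s+1$ summands is at most $p(v)$, so at least $K+2$ of them are positive.
\end{proof}

Applying this with $j=k$ when $t=s+1$, we see that
\begin{equation}\label{E:gamma}
\gamma(T)\le s\,c(S)\quad\text{if $p$ is solid and precentral, $T$ is bad and $t\le s+1$,}
\end{equation}
and that $s$ can be replaced by $s-1$ in this bound when $t=s+1$.

The second way is to split up the index. A \emph{layer of index $\la_0$} is a submultigraph $R$ of $\la_0K_n$, together with a function $q$ that is solid for $\la_0K_n-R$. Suppose that some layers have indices summing to $\la$, and that their multigraphs are edge-disjoint and consist of used edges. Since $(\cdot)^+$ is subadditive, \emph{the sum of their functions is solid for $L$}.

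For a function $q=h+\zeta$ and the multigraph $2hK_n-R$, direct expansion gives
\begin{equation}\label{E:layer}
\Phi_q(S)=K\zeta(S)+j\bigl(\zeta(V)-sh\bigr)+G,\qquad G=R(S)+\sum_{u\in T,\,v\in S}\min\bigl(R(uv),h-\zeta(u)\bigr),
\end{equation}
where $R(uv)$ is a multiplicity and $R(S)$ counts the edges of $R$ inside $S$. We write $1_X$ for the indicator function of $X$.

\begin{lemma}\label{L:layers}
Let $Z$ be a $k$-star with centre $x$ that misses the set $B$. The following are layers.
\begin{itemize}
\item \textup{(Edge layer, index 1.)} $R$ is an edge $xy$ and $q=1-1_{\{x,y\}}$.
\item \textup{(Type A, index 2.)} $R=Z$ and $q=1+1_B-1_x$.
\item \textup{(Type B, index 2.)} Let $Y\subseteq B$ with $1\le|Y|\le3$, let $C$ consist of $B\setminus Y$ and $|Y|-1$ leaves of $Z$, and let $q=1+1_C$. Here $R$ contains $Z$ and distinct further edges joining each $y\in Y$ to a vertex outside $C$. If $|Y|=3$, then $R$ also contains a $k$-star centred in $Y$ with no leaf in $Y\cup\{x\}$.
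\end{itemize}
In types A and B we have $q(V)=n+s-1$.
\end{lemma}

\begin{proof}
Each $q$ is a cover. Let $j\le k-1$, so that $K\ge1$. For an edge layer, $\Phi(S)\ge ki-\binom i2-2i\ge0$, where $i=|S\setminus\{x,y\}|$. For the other types, $\Phi(S)=K\zeta(S)-j+G$.

In type A, if $x\notin S$ then $\zeta(S)=|S\cap B|$ and $G=|S\setminus B|$. If $x\in S$, then $\zeta(S)\ge-1$ and $G=k$.

In type B it suffices to show that $G\ge|S\setminus C|$. Each vertex of $S\setminus C$ other than $x$ has its own edge to a vertex outside $C$, which is counted in $G$. If $x\in S$, then $Z$ has $K+1+|S\cap B|$ leaves in $T$, and one of these outside $C$ gives a further edge. If there is no such leaf, then $|Y|=3$ and $T$ consists of $B$ and two leaves. The star centred in $Y$ then has a leaf in $S-x$, since $s-1<k$ whenever we use this type. (Type B is used, and asserted, only for $s<k$.) This gives the further edge.
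\end{proof}

By \eqref{E:M}, the sum $q$ of $\ell$ layers of types A and B and $\eps$ edge layers satisfies
\begin{equation}\label{E:budget}
M-m-q(V)=\ell'+\omega_0-m.
\end{equation}

\section{Small orders}\label{S:small}

This section deals with $s=1$ and with $\omega_0<\ell$.

\begin{lemma}\label{L:s1}
If $s=1$, then $(V,\A)$ is completable.
\end{lemma}

\begin{proof}
Here $\omega=\la/k\ge1$ and $m\le\la$. If $\omega_0\ge0$, then $m=\ell'+\omega_0$. So $\ell$ layers of type A and $\eps$ edge layers give a solid precentral $p$.

If $\omega_0<0$, then $\la$ is odd and $m=\ell+\omega_0$. Set one star aside, let $\beta(v)$ count the other stars that miss $v$, and put $p=\ell'+\beta-c$. This is a precentral cover. If $S$ is minimal with $\Phi(S)<0$ and $j\le k-1$, then Lemma~\ref{L:phi} gives $\Phi(S)\ge\beta(S)+\omega-b(T,S)\ge0$. So $p$ is again solid.

In both cases, a minimal $S$ with $\Phi(S)<0$ has $j\in\{k,k+1\}$, and $p(u)<\mu(uv)$ for all $u\in T$ and $v\in S$. If $j=k$, then $\Phi(S)=\la-b(T,S)\ge\la-m\ge0$. If $T=\{u\}$, then $\Phi(S)=\Delta(T)=p(u)\ge0$. So no set is bad.
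\end{proof}

For the rest of the section, $s\ge2$ and $\omega_0<\ell$. Thus $s\le k-2$ and $m\le\la-1$. When $m=\ur$, fix $i_0$ and $\eta$ satisfying \eqref{E:ur} and let $H_0=\ell-i_0$. Then $H=H_0$ satisfies
\begin{equation}\label{E:H}
m+(s-1)H\le s\ell+\omega_0+\eta .
\end{equation}
For any $H$ with $H_0\le H\le\ell$, it follows from \eqref{E:ur} that $E_0=(m-H-\ell')^+$ satisfies
\begin{equation}\label{E:E0}
\kappa E_0\le s(\la-m),\qquad kE_0\le s(\ell-H),\qquad E_0\le\omega_0\ \text{ if }\eta=1 .
\end{equation}

\begin{lemma}\label{L:smallred}
Let $p\le\la$ be a precentral cover such that $E$ vanishes except at one vertex $x$, and $E(x)\le E_0$, where $\kappa E_0\le s(\la-m)$. If $(V,\A)$ is not completable, then some $S$ with $1\le j\le k-1$ is minimal with $\Phi(S)<0$, and
\begin{equation}\label{E:global}
0>Kg(S)+j\omega-\min(j,s)\,c(T)-(s-1)c(S)-(j-s)^+E_0 .
\end{equation}
\end{lemma}

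\begin{proof}
If $p$ is solid, then \eqref{E:load} and \eqref{E:gamma} give $\Delta(T)\ge\la s-sm-\kappa E_0\ge0$ for any minimal bad set with $t\le s+1$, and so a completion exists. Hence $S$ exists.

Since $\chi(u,v)\le E(u)+c(v)$, Lemma~\ref{L:phi} shows that the sum in \eqref{E:phi} is at most $(s-1)c(S)+\sum\max(b(u,v),E(u))$. For fixed $u$, the numbers $b(u,v)$ and $E(u)$ are at most $c(u)$, and $b(u,S)\le sc(u)$. By convexity, the terms for $u$ sum to at most $\min(j,s)c(u)+(j-s)^+E(u)$.
\end{proof}

\begin{lemma}\label{L:easyodd}
If $\la$ is odd and $m\le\omega$, then $(V,\A)$ is completable.
\end{lemma}

\begin{proof}
Take $H=H_0$, let $x$ maximise $c$, and let $h=(c(x)-\ell'-E_0)^+$. Then $h\le(H-m+c(x))^+$. Define a cover $q$ by $q(x)=\ell-h$ and $q(v)=\ell'+(h-a(x\to v))^+$ for $v\ne x$. We have $q+c\le\la+E_0$ at $x$ and $q+c\le\la$ elsewhere. Since $(h-a(x\to v))^+\le h\,b(x,v)/c(x)$,
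\[q(V)+m\le n\ell'-1+m+(s-1)h\le M+\eta .\]
If $q(V)+m\le M$, obtain a precentral $p$ by repeatedly increasing $q$ at vertices where $q+c<\la$.

Otherwise equality holds throughout and $\eta=1$. Then $h=H$, and $H\ge1$ because $m\le2\ell$. So $c(x)=m>h$ and all the stars are identical. Obtain a precentral cover $p$ by decreasing $q$ by one at a leaf $y$.

Suppose there is no completion, and take $S$ from Lemma~\ref{L:smallred}. We have $g\ge\frac12$, except that $g(y)=-\frac12$ if $y$ is defined. As $\omega\ge m\ge E_0$, \eqref{E:global} forces $j<s$. Let $D=s-1-j$, so that $K=D+\kappa+1$. Then \eqref{E:global} reads
\[\sum_{v\in S}\bigl(Kg(v)-Dc(v)+\omega-m\bigr)<0 .\]
The term for $y$ is at least $-K/2$, and the term for any $v\notin\{x,y\}$ is at least $K/2$. Since $g(x)\ge\min(c(x)-\frac12,\frac\la2)$, we have $Kg(x)-Dc(x)\ge\min(0,\frac\la2(k-2s+3))$. Also $\omega-m\ge\la(\frac{s^2}{2k}-1)\ge\la(s-\frac k2-1)$. So the term for $x$ is nonnegative.

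Hence $y$ is defined and $S$ is $\{y\}$ or $\{x,y\}$. In the first case \eqref{E:phi} gives $\Phi(S)=\omega_0-E_0\ge0$. In the second, $k-1$ leaves $u\in T$ have $p(u)\ge\mu(xu)$, contrary to Lemma~\ref{L:phi}.
\end{proof}

In the remaining cases, each star will move a weight $\theta$ away from its centre and give weight $\theta$ to each vertex that it misses. The next lemma rounds these weights.

\begin{lemma}\label{L:round}
Let $\A_1\subseteq\A$ have $m_1$ stars, and define $c_1,a_1,b_1$ from $\A_1$ as $c,a,b$ were defined from $\A$. Let $\beta(v)$ count the stars of $\A_1$ that miss $v$. For $0\le\theta\le\frac12$ put
\[\psi(v)=\lfloor\theta\beta(v)\rfloor,\qquad \delta(u)=\min\Bigl(\lceil\theta c_1(u)\rceil,\ \min_{v\ne u}\bigl(a_1(u\to v)+\psi(v)\bigr)\Bigr),\qquad \nu=c_1-\delta .\]
Then $\delta\ge\lfloor\theta c_1\rfloor$, $c_1\le2\nu+1$ and $\psi(V)-\delta(V)\le(s-1)\theta m_1$. If equality holds in the last inequality, then there are at least as many vertices with $\nu\ge1$ as with $\theta\beta\notin\mathbb Z$.
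\end{lemma}

\begin{proof}
We have $a_1(u\to v)+\psi(v)\ge a_1(u\to v)+\lfloor\theta b_1(u,v)\rfloor\ge\lfloor\theta c_1(u)\rfloor$ and $\delta\le\lceil c_1/2\rceil$. This proves the first two claims.

If $\delta(u)<\theta c_1(u)$, then $\nu(u)\ge1$. Assign each such $u$ to a vertex $v$ attaining the inner minimum, so that $\theta c_1(u)-\delta(u)\le\theta b_1(u,v)-\psi(v)$. The sum of the left side over the vertices assigned to $v$ is at most $\theta\beta(v)-\psi(v)$. Summing over $v$ gives $\theta m_1-\delta(V)\le s\theta m_1-\psi(V)$. Equality requires that some vertex is assigned to each $v$ with $\theta\beta(v)\notin\mathbb Z$.
\end{proof}

\begin{lemma}\label{L:weights}
If $\la$ is even or $m>\omega$, then $(V,\A)$ is completable.
\end{lemma}

\begin{proof}
Here $\omega\le\la-\frac32$. Hence $2k>s(s+1)$. Also $\la\kappa/k=\la-2\omega/(s+1)\ge2$, so $M\le n(\la-1)$. If $\la$ is even, then $k>s(s+1)$. If $\la$ is odd, then feasibility gives $\omega\ge(s+1)/2$ and $(k,s)\ne(4,2)$, so $k\ge s+3$.

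\case{Step 1: the parameters.} If $\la$ is even, let $\A_1=\A$. If $\la$ is odd, obtain $\A_1$ by removing one star $Z_0$, with centre $x_0$. (Terms involving $x_0$ are to be omitted when $\la$ is even.) Then $m_1=m-\eps\le2\ell-1$. Let $x$ maximise $c_1$.

In the third case of Theorem~\ref{T:main}, take $\theta=\frac12$ and $E_0=\eta=0$. Otherwise let $H$ be the largest integer satisfying \eqref{E:H}. If $H\ge m_1/2$, take $\theta=\frac12$ and $E_0=0$. If $H<m_1/2$, take $\theta=H/m_1$ and $E_0=(m_1-H-\ell)^+$.

When $\theta<\frac12$, \eqref{E:E0} holds, and so $E_0\le\omega/(s+1)$, strictly if $\la$ is odd. In this case the maximality of $H$ and the inequality $m_1\le\ell+H+E_0$ also give
\begin{equation}\label{E:tight}
(s-1)m_1\le(2s-1)H+s-2+\eps-\omega_0+sE_0 .
\end{equation}

\case{Step 2: the function.} Apply Lemma~\ref{L:round} and let $q=\ell'+\psi-\delta-1_{x_0}$. The definition of $\delta$ makes $q$ a cover. We have $0\le q\le\la$, $q+c=\ell'+\psi+\nu$ and $q(V)+m\le M+\eta$. If $c_1(x)=m_1-1$, call the centre of the other star of $\A_1$ \emph{exceptional}.

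If $q(V)+m\le M$, obtain a precentral $p$ by repeatedly increasing $q$ at vertices where $q+c<\la-1$.

Otherwise $\eta=1$, and equality holds in both \eqref{E:H} and Lemma~\ref{L:round}. Then some non-exceptional leaf $y$ of $Z_0$ has
\begin{equation}\label{E:y}
\theta\beta(y)\in\mathbb Z\qquad\text{or}\qquad\nu(y)\ge1 .
\end{equation}
For if not, at least $k-1$ leaves have $\theta\beta\notin\mathbb Z$ and $\nu=0$, while at most $s+1<k-1$ non-leaves have $\nu\ge1$. Lemma~\ref{L:round} then forces $k=s+3$, so $(k,s)=(5,2)$. But then $\omega_0<\ell$ gives $\la=5$, and fewer than $k-1$ vertices can have $\nu\ge1$ because $m_1\le3$. So $y$ exists, and we let $p=q-1_y$. This is a precentral cover because $x_0y$ is an edge of $Z_0$.

If $y$ is defined and $\theta<\frac12$, equality in \eqref{E:H} gives $s(\ell-H)=m_1-H-\omega_0\le\ell$. Hence $H\ge(s-1)(\ell-H)$ and $kE_0\le\ell$. Using $m_1\le\ell+H+E_0$, we obtain
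\begin{equation}\label{E:ytheta}
H\ge s-1,\qquad \theta>\tfrac14,\qquad \theta>\tfrac13\ \text{ if }s\ge3 .
\end{equation}

We claim that, for $u\ne v$ and $a=a_1(v\to u)$,
\begin{equation}\label{E:depl}
f(u)+a-\la\le(a-1)^++E_01_x(u),
\end{equation}
except that the left side may be $E_0+1$ when $u=x$, $v$ is exceptional and $a=1$. This is clear if $p(u)>q(u)$. Otherwise the left side is at most $\psi(u)+\nu(u)+a-\ell$, and $\beta(u)\le m_1-c_1(u)-a$. If $u\ne x$, then $c_1(u)\le\ell-1$. So, if $u\ne x$ or $\theta=\frac12$, the left side is less than
\[\theta m_1+(1-2\theta)c_1(u)+1+(1-\theta)a-\ell\le\theta+(1-\theta)a,\]
as required. If $u=x$ and $\theta<\frac12$, put $r=m_1-c_1(x)$. The left side is at most $E_0+a-r+\lceil\theta r\rceil+\lfloor\theta(r-a)\rfloor$. The last term is at most $\lfloor r/2\rfloor$, and is at most $\lfloor r/2\rfloor-1$ if $a\ge1$ and $r\ge2$. This proves the claim.

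By \eqref{E:depl}, Lemma~\ref{L:smallred} applies. Suppose there is no completion, and take $S$ from that lemma.

\case{Step 3: $S$ is small.} Let $i=\ell-H$ if $\theta<\frac12$, and $i=0$ otherwise. If $j\ge s$, then $g(S)\ge0$, and \eqref{E:global} gives $j(\omega-E_0)<s(m-E_0)\le s(\la-i)$. Also
\begin{equation}\label{E:omegaE}
k(\omega-E_0)\ge s\bigl(\tfrac12\la(s+1)-i\bigr)\ge\tfrac12s(s+1)(\la-i).
\end{equation}
So $j<2k/(s+1)$, and this holds for $j<s$ too. Thus $K>k(s-1)/(s+1)>\binom s2$. It follows that $K\ge2s-2$, and that $K\ge3$ if $k\ge6$.

By \eqref{E:depl}, $\chi(u,v)\le2\nu(v)+1_{x_0}(v)+E_01_x(u)$, apart from the stated exception. Let $\beta'=\max(\beta,1)$, except that $\beta'(y)=\beta(y)$. Lemma~\ref{L:phi} now gives $\Phi(S)\ge\sum_{v\in S}B_v$, where
\begin{align*}
B_v&=K\psi(v)+(K-2s+2)\nu(v)+C-\beta'(v)-K1_y(v),\\
C&=\omega-E_0+\eps\bigl(K/2-s+1\bigr).
\end{align*}
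Here $\beta'$ absorbs the exception, and $Z_0$ costs at most $1$ at a vertex it misses and at most $s-1$ at $x_0$. Since $\Phi(S)$ is an integer, it suffices to prove that $B_y\ge-\frac12$ and that
\begin{equation}\label{E:goal}
\beta'(v)\le K\psi(v)+C\qquad\text{for }v\ne y.
\end{equation}
Note that $\omega_0\ge E_0$ when $y$ is defined, so
\begin{equation}\label{E:By}
B_y\ge K\psi(y)+(K-2s+2)\nu(y)+\tfrac12(j-1)-\beta(y).
\end{equation}

If $\theta=\frac12$, then $\beta'\le2\psi+1$ and $C\ge1$, which gives \eqref{E:goal}. Also $K-2s+2+\frac12(j-1)\ge\frac12$, so \eqref{E:y} and \eqref{E:By} give $B_y\ge-\frac12$.

If $\theta<\frac12$ and $\la$ is even, then $\omega\ge2$, so $C=\omega-E_0\ge2$. Also $\omega-sE_0\ge1$, so \eqref{E:tight} gives $m_1\le3H$. Hence $\beta'\le3\psi+2$, and \eqref{E:goal} holds because $K\ge3$.

From now on, $\la$ is odd and $\theta<\frac12$. If $(k,s)=(5,2)$, then $\la=5$, $m=4$ and $H\ge2$, contrary to $\theta<\frac12$. So $k\ge6$ and $K\ge3$.

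\case{Step 4: $j<s$ or $j<k/s$.} Suppose $j\ge s$. Use \eqref{E:depl} for $u\ne x$, and $\chi(x,v)\le E(x)+c(v)$. The sum in \eqref{E:phi} is then at most
\[\sum_{u\in T,\,v\in S}\max\bigl(b_1(u,v),E(u)\bigr)+\sum_{v\in S}\bigl((2s-2)\nu(v)+\min(c_1(v),1)\bigr)+s .\]
We have $E(x)\le(1-\theta)c_1(x)$ because $\psi(x)\le H<\ell$. So convexity bounds the first sum by $\theta\beta(S)+s(1-\theta)c_1(T)+(j-s)E_0$. Also $\min(c_1,1)\le s(1-\theta)c_1$. Therefore
\begin{equation}\label{E:global2}
j(\omega-E_0)+\Sigma<s(m_1-H-E_0+1)\le s\ell',
\end{equation}
where $\Sigma=\sum_{v\in S}\bigl(Kg(v)-(2s-2)\nu(v)-\theta\beta(v)\bigr)$. Each term of $\Sigma$ with $v\ne y$ is at least $K/2-1$. By \eqref{E:y}, the term for $y$ is at least $-K/2$ if $s=2$, and at least $-K/2-1$ in general.

If also $j\ge k/s$, then $j\ge3$, and \eqref{E:omegaE} and \eqref{E:global2} give $H+\Sigma<(s-1)/2$. If $y\notin S$, this contradicts $\Sigma\ge j/2$. If $y\in S$, then $H\ge s-1$, while $\Sigma\ge-\frac12$ for $s=2$ and $\Sigma\ge s-4$ for $s\ge3$. This is again a contradiction.

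We can now deal with $y$. We have $K\ge4$, so $K\theta\ge1$ by \eqref{E:ytheta}. Hence $B_y\ge0$ if $\theta\beta(y)\in\mathbb Z$. Suppose instead that $\nu(y)\ge1$. For $s=2$ we have $\beta(y)\le4\psi(y)+3$ and $k+K\ge10$. For $s\ge3$ we have $\beta(y)\le3\psi(y)+2$ and $k+K\ge4s$. In both cases \eqref{E:By} gives $B_y\ge-\frac12$.

\case{Step 5: proof of \eqref{E:goal}.} Put
\[Q=\omega-sE_0,\qquad \alpha=\frac{2s-1}{s-1},\qquad J=1+\frac{(k-1)/2-Q}{s-1},\qquad J'=\max(J,1).\]
Then \eqref{E:tight} says that $m_1\le\alpha H+J$. We have $\psi(v)\le H$ and $\beta'(v)\le\max(m_1,1)$, and
\begin{equation}\label{E:beta}
\beta'(v)\le\bigl((\psi(v)+1)m_1-1\bigr)/H\qquad\text{if }\psi(v)<H.
\end{equation}
Recall that $\omega\ge(s+1)E_0+\frac12$.

\case{Case 1.} Suppose $s\ge3$. Since $K\ge\alpha+1$, considering $\psi(v)=H$, $\psi(v)=0$ and $0<\psi(v)<H$ in turn shows that \eqref{E:goal} follows from $C\ge\alpha+J'-1$. If $J<1$, then $C\ge Q>(k-1)/2\ge3$ and we are done. Otherwise we need
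\[K-\frac k{s-1}+R\ge2s+2+\frac1{s-1},\qquad\text{where }R=2(\omega-E_0)+\frac{2Q}{s-1}.\]
If $E_0=0$, then $R=\frac{2s\omega}{s-1}\ge s+2+\frac2{s-1}$. If $E_0\ge1$, then $R\ge2s+1+\frac3{s-1}$.

For $s\ge4$, Step 4 gives $K\ge ks/(s+2)$. So $K-\frac k{s-1}\ge s-\frac1{s-1}$, using $k\ge11$ when $s=4$ and $k\ge3s$ when $s\ge5$. This suffices.

For $s=3$, Step 4 gives $K\ge2k/3$, so we need $k/6+R\ge\frac{17}2$. Since $k\ge7$, this holds if $E_0\ge1$ or $\omega\ge\frac52$. If $\omega=2$, then $\la\ge5$, $k=3\la\ge15$ and $R=6$, so it holds again.

\case{Case 2.} Suppose $s=2$ and $\la\le k$. Then $\omega=3\la/k\le3$ and $E_0=0$. If $y$ is defined, then $\omega_0\ge0$ gives $k\le7$, so $j\le3$. If not, and $j\ge2$, then \eqref{E:global2} gives $jC<\la+1$. As $C>k/4+\frac12$, again $j\le3$. Hence $C\ge\omega+(k-5)/2\ge\ell$. Now \eqref{E:goal} follows from $\beta'-\psi\le\max(1,m_1-H)\le\ell$.

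\case{Case 3.} Suppose $s=2$ and $\la>k$. Then $\omega\ge\frac72$, $\omega-E_0\ge\frac52$ and $C>k/4+\omega-E_0-1\ge3$. Equality holds in \eqref{E:H}, so $2H\ge(\la-k)/2+\omega-E_0-1\ge2$. If $H=1$, then $\la=k+1$ and $E_0=1$, contrary to \eqref{E:E0}. So $H\ge2$, and \eqref{E:E0} gives $\la\ge kE_0+5$.

The right side of \eqref{E:beta} is linear in $\psi(v)$. So it suffices to prove that $(m_1-1)/H\le C$ and $m_1\le K(H-1)+C$. These follow from
\[C\ge3+\tfrac12(J'-1)\qquad\text{and}\qquad K+C\ge6+J.\]
The first holds if $\frac32\omega-2E_0\ge\frac{15}4$, which is true unless $(E_0,\omega)=(1,\frac72)$. In that event $7k/6=\la\ge k+5$, so $k\ge30$ and $y$ is not defined. Then \eqref{E:global2} gives $j\le4$, so $C\ge(k-1)/2$, which is enough.

The second holds if $k/4+2\omega-3E_0\ge\frac{15}2$. This is clear for $E_0=0$. For $E_0\ge1$ we have $\omega\ge3E_0+15/k$, so the left side is at least $k/4+3+30/k>8$.
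\end{proof}

\section{Intermediate orders}\label{S:mid}

In this section $2\le s<k$ and $\omega_0\ge\ell$. Thus
\[\la\le m<2\la,\qquad m\le\ell'+\omega_0,\qquad M\le\la n-\ell-1,\qquad sm+\kappa(m-\la)\le2\la s .\]
If $s=2$, then $m\le\ell'+\omega_0$ gives $m\le\la+\ell$, and for $k\ge4$ it gives $2m+\kappa(m-\la)\le3\la=\tau_2=\tau_3$. Call $v$ \emph{heavy} if $c(v)>\ell$, and \emph{light} otherwise.

A function $\pb\le\la$ is a \emph{ceiling} if no solid precentral $p\le\pb$ has a bad set. It suffices to find a ceiling $\pb$ with $\pb(V)\ge M-m$ and a solid $q\le\pb$ with $q(V)\le M-m$, since we can then choose $p$ between them. We look for functions satisfying
\begin{equation}\label{E:paid}
E(V)\le m-\la,\qquad\text{or equivalently}\qquad\sum_{v\in V}\min(c(v),d(v))\ge\la .
\end{equation}

\begin{lemma}\label{L:ceiling}
Let $\pb\le\la$ satisfy \eqref{E:paid}, and let $u$ be a light vertex with $E(u)=0$.
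\begin{itemize}
\item[\textup{(i)}] The set $\{u\}$ is not bad. If $s\ge3$, then $u$ lies in no minimal bad pair.
\item[\textup{(ii)}] If $s\ge3$ and no set of size at most $2$ is bad, then $\pb$ is a ceiling.
\item[\textup{(iii)}] If $s=2$, no singleton is bad, and either $k\ge4$ or $E(V)=0$, then $\pb$ is a ceiling.
\end{itemize}
Parts \textup{(ii)} and \textup{(iii)} do not require such a vertex $u$ to exist.
\end{lemma}

\begin{proof}
If $\{u\}$ were bad, \eqref{E:light} would give $m>\la(s+1)/2$, which is false. By \eqref{E:load}, a short pair $T$ satisfies
\begin{equation}\label{E:pairs}
\Delta(T)\ge-\la+s\,c(S)-\gamma(T)\ge-\la+(s-2)c(S).
\end{equation}
If $s\ge3$ and $T$ is a minimal bad pair containing $u$, then \eqref{E:light} gives $c(S)>\la$, a contradiction. This proves (i).

A minimal bad set for $p\le\pb$ is bad for $\pb$, by Lemma~\ref{L:short}(ii). The sizes not excluded by the hypotheses of (ii) and (iii) are excluded by \eqref{E:load} and \eqref{E:gamma}.
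\end{proof}

\begin{lemma}\label{L:noheavy}
If no vertex is heavy, then $(V,\A)$ is completable.
\end{lemma}

\begin{proof}
The function $\pb=\la-c$ is a ceiling by Lemma~\ref{L:ceiling}, and $\pb(V)\ge M-m$. If $\la$ is odd, set one star aside and use one of its edges for an edge layer. List the other stars by centre and deal them cyclically into $\ell$ groups. Each group has between one and four stars, with distinct centres.

In each group choose a star $Z$ for which the set $Y$ of the group's centres missed by $Z$ is smallest. If $Y=\emptyset$, form a layer of type A. Otherwise form one of type B, choosing the leaves in $C$ not to be centres of the group. The star at each $y\in Y$ supplies an edge leaving $y$ and avoiding $C$, because $|C|<k$. If $|Y|=3$, then each star of the group misses the other three centres, as required.

In each layer, the function plus the number of the corresponding stars centred at a vertex is at most the index. So the sum $q$ satisfies $q\le\pb$, and $q(V)\le M-m$ by \eqref{E:budget}.
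\end{proof}

Now let $x$ be a heavy vertex with $P(x)$ as small as possible, and let $\pi=\min(\ell,P(x),m-c(x))$. Given a function $\pb$, put $\rho(v)=(\mu(xv)-\pb(v))^+$ for $v\ne x$, and $\rho(x)=0$.

\begin{lemma}\label{L:dichotomy}
One of the following holds.
\begin{itemize}
\item[\textup{(I)}] There is a cover $\pb$ that is a ceiling, with $\pb(x)=\pi$, $\rho(V)\le2\pi$, and $\pb(v)\ge\max(\ell,\la-c(v))$ for $v\ne x$. Moreover, there is a vertex $y_0$ with $a(xy_0)\ge1$ such that $\pb\ge\ell'$ outside $\{x,y_0\}$.
\item[\textup{(II)}] We have $s\ge3$, and there is a heavy $y\ne x$ such that $\min(\ell,P(x))+\min(\ell,P(y))\ge\mu(xy)$ and $\{x,y\}$ is short and bad for the values $(p(x),p(y))=(\ell,\ell')$.
\end{itemize}
\end{lemma}

\begin{proof}
For light $v$ let $\sigma(v)=\la-c(v)$. For heavy $v\ne x$ let $\sigma(v)=\ell$ if $P(v)\le\ell$, and $\sigma(v)=\ell'$ otherwise. Put
\[\pb(x)=\pi,\qquad \pb(v)=\max\bigl(\sigma(v),\mu(xv)-\pi\bigr)\quad(v\ne x).\]
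Call $v\ne x$ \emph{tied} if $\pb(v)\le\mu(xv)$. A pair $T$ that avoids $x$ and contains a tied vertex has $\gamma(T)\le2c(S)-c(x)$.

\case{Step 1: \eqref{E:paid} holds.} We claim that, for each $u\ne x$, there is a set $X_u$ of vertices with $\rho=0$, not containing $u$, on which $\min(c,d)$ sums to at least $\la-\pi$. If $c(x)\ge\la-\pi$, take $\{x\}$. Otherwise $\pi=P(x)$, so at least $s+1$ vertices $v$ have $\mu(xv)\le\pi$. Each of these has $c(v)\ge\la-\pi-c(x)$ and $d(v)\ge\min(c(v),\ell)$. So we can take $\{x,v\}$ with $v\ne u$.

If some $u\ne x$ has $E(u)>0$, it follows that
\begin{equation}\label{E:paid2}
E(V)\le m-\la+\pi-d(u),
\end{equation}
and $d(u)\ge\pi$. Otherwise $E(V)=E(x)\le m-\la$ by the choice of $\pi$. This proves \eqref{E:paid}. Since $\rho\le\min(c,d)$, the claim also gives
\begin{equation}\label{E:paid3}
\sum_v\min(c(v),d(v))\ge\la-\pi+\rho(V).
\end{equation}

\case{Step 2: singletons.} If $\pb(v)>\sigma(v)$, then the definitions force $\pi=P(x)$. So neither $\{v\}$ nor $\{x,v\}$ is bad, by Lemmas~\ref{L:edge} and \ref{L:short}(v). By Lemma~\ref{L:ceiling}(i), a bad singleton is therefore a heavy $y$ with $P(x)\le P(y)<\ell$. In that event Lemma~\ref{L:short}(iv) shows that $\{x,y\}$ is short and bad for the values $(\ell,\ell')$.

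\case{Step 3: the case $s\ge3$.} A short pair avoiding $x$ and containing a tied vertex has $\Delta\ge-\la+2c(x)>0$, by \eqref{E:pairs}. For a short pair of heavy vertices other than $x$, with values at most $\ell'$, \eqref{E:load} gives
\[\Delta\ge\tau_2-km+2\kappa\ell+(k-2)c(S)\ge-\la-\kappa+(\kappa+1)(\ell+1)\ge0 .\]
In particular, by Lemma~\ref{L:short}(iv), if $\la$ is odd then at most one heavy $y\ne x$ has $P(y)\le\ell$.

It follows that a minimal bad set of size at most $2$ is $\{y\}$ or $\{x,y\}$, where $y$ is heavy and $\pb(y)\le\ell'$. In the first case (II) holds by Step 2 and Lemma~\ref{L:edge}. In the second case, $P(y)\ge\ell$, and $\mu(xy)<\pi+\pb(y)$ by Lemma~\ref{L:short}(v). So (II) holds again. We may therefore assume that no set of size at most $2$ is bad.

Suppose $\rho(V)>2\pi$. Since $\rho\le\pi$, we have $\pi\ge1$, and two vertices $v,v'$ have $\rho>0$. After increasing $\pb$ by one at either or both of them, they are still tied, and \eqref{E:paid} still holds by \eqref{E:paid3}. So increasing $\pb(v)$ alone can create no minimal bad set of size at most $2$ other than $\{v\}$ or $\{x,v\}$. The same is true for $v'$. If both increases created such a set, then after making both, $\{v,v'\}$ or $\{x,v,v'\}$ would be short and bad, by Lemma~\ref{L:short}(iv). The pair is excluded above and the triple by \eqref{E:load}. So one of the increases is safe. Repeat this until $\rho(V)\le2\pi$. The result is a ceiling by Lemma~\ref{L:ceiling}(ii).

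\case{Step 4: the case $s=2$.} There are at most two heavy vertices. Let $Y=\{v:\rho(v)>0\}$, and note that $\rho(v)\le c(v)-a(xv)$ on $Y$. If $|Y|\ge3$, then $a(x,Y)\ge c(x)$, and $c(Y)\le m-\la+\pi$ by Step 1. So $\rho(V)<\pi$. Thus $\rho(V)\le2\pi$ in every case.

If $k\ge4$, then \eqref{E:load} excludes the bad pair arising in Step 2, so $\pb$ is a ceiling by Lemma~\ref{L:ceiling}(iii).

Let $k=3$. Suppose that $T$ is a minimal bad pair for $\pb$, or a minimal bad triple for a solid precentral $p\le\pb$. With $E$ and $d$ computed from $\pb$, \eqref{E:load} gives
\begin{equation}\label{E:36}
\ell\ge E(T)>(3\la-2m)+\bigl(2c(S)-\gamma(T)\bigr)+\sum_{u\in T}\min\bigl(b(u,T-u),d(u)\bigr).
\end{equation}
All three terms on the right are nonnegative, and the second is at least $c(S)$ if $t=3$. If $t=2$ and one member of $T$ is heavy, then the other has $E>0$, by \eqref{E:light} and $m\le\la+\ell$.

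Suppose $x\notin T$. The second term is at least $c(x)>\ell$ unless $T$ is a pair with no tied member. Then $E(T)>0$ makes one member heavy, and hence both. This gives three heavy vertices, which is impossible. So $x\in T$.

If some $v\in T-x$ has $E(v)>0$ and $\pb(v)=\mu(xv)-\pi$, then the third term is at least $\ell-a(xv)$. By \eqref{E:paid2} this is at least $E(V)$, a contradiction. So only heavy members of $T$ have $E>0$.

If $T$ contains a heavy $y\ne x$, then $d(x),d(y)\ge\ell$ and
\[E(T)\le c(x)+c(y)-\la\le\min\bigl(\ell,\ b(x,y)+b(y,x)\bigr),\]
contrary to \eqref{E:36}. The same calculation excludes the bad pair arising in Step 2, so no singleton is bad.

Hence $E(T)=E(x)\le c(x)-\ell'\le d(x)$ and $t=3$. By \eqref{E:36}, $b(x,T-x)<d(x)$. The right side of \eqref{E:36} is then at least
\[3\la-2m+c(S)+\sum_{v\in T-x}\bigl(c(x)+c(v)-\la\bigr)=\la-m+c(x)\ge E(T).\]
This contradiction shows that $\pb$ is a ceiling.

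\smallskip
Finally, in Steps 3 and 4 at most one vertex $y\ne x$ has $\pb(y)<\ell'$. For such a vertex, $\la$ is odd and $P(x)\le P(y)\le\ell$, so $a(xy)\ge1$ by Lemma~\ref{L:edge}. Take $y_0=y$ if it exists, and any leaf of a star at $x$ otherwise. Then (I) holds.
\end{proof}

\begin{lemma}\label{L:I}
If \textup{(I)} holds, then $(V,\A)$ is completable.
\end{lemma}

\begin{proof}
If $\la$ is odd, take an edge layer on $xy_0$ with function $q_0$. Otherwise let $q_0=0$. Let $R$ consist of the other used edges, with multiplicities truncated at $2\ell$, and let $\hat p=\min(2\ell,\pb-q_0)$. For $v\ne x$ we have $\hat p(v)\ge\ell$ and $\rho(v)=(2\ell-R(xv)-\hat p(v))^+\le\pi$. Define a cover $q_1\le\hat p$ of $2\ell K_n-R$ by
\[q_1(x)=\min(\pi,\rho(V)),\qquad q_1(v)=\ell+(\ell-R(xv))^+-\rho(v)\quad(v\ne x).\]
As $R$ contains $\ell$ stars at $x$, we have $\sum_v(\ell-R(xv))^+\le s\ell$. So $q_1(V)\le(n+s-1)\ell$. Also $\hat p(V)+q_0(V)+m\ge\la n-\ell-1\ge M$. By \eqref{E:budget}, we can choose $q=\ell+\zeta$ between $q_1$ and $\hat p$ such that $q+q_0$ is precentral, and then $\zeta(V)=(s-1)\ell+\xi$ with $\xi\ge0$. It remains to show that $(R,q)$ is a layer of index $2\ell$.

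Let $j\le k-1$. If $x\in S$, then \eqref{E:phidiff} gives $\Phi_q(S)-\Phi_q(S-x)\ge2q(x)-\rho(V)\ge0$. So assume $x\notin S$, and consider $G$ in \eqref{E:layer}.

For $v\in S$, the pair $xv$ contributes at least $\min(R(xv),\ell)\ge\ell-\rho(v)-\zeta(v)$. Since $\pb(v)\ge\la-c(v)$, there are $\rho(v)$ stars at $v$ that miss $x$. Of their $k\rho(v)$ edges, at most $\rho(v)\zeta(u)/\ell$ go uncounted at each $u\in T-x$. As $\zeta(V-x)\le s\ell+\xi$, they contribute at least $(k-s)\rho(v)-\xi\ge\rho(v)-\xi$. Hence $G\ge j(\ell-\xi)-\zeta(S)$, and $\Phi_q(S)\ge(K-1)\zeta(S)\ge0$.
\end{proof}

\begin{lemma}\label{L:II}
If \textup{(II)} holds, then $(V,\A)$ is completable.
\end{lemma}

\begin{proof}
Let $X=\{x,y\}$ and $W=V\setminus X$, and take $\pi_x,\pi_y$ from Lemma~\ref{L:pair} with $h=\ell$. Let $\pb$ have these values on $X$ and equal $\la$ on $W$. Then \eqref{E:paid} holds. Let $p'$ have the values $(\ell,\ell')$ on $X$ and $\la$ on $W$.

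Suppose $T$ is a minimal bad set for $\pb$ with $t\le2$. Then $T\not\subseteq X$, and \eqref{E:diff} gives $\Delta_{p'}(T)<\Delta_{p'}(T\cap X)$. By Lemma~\ref{L:short}, $T\cup X$ is short and bad for $p'$. But this set has size $3$ or $4$, and $k\ge4$, so \eqref{E:load} gives $\Delta_{p'}(T\cup X)\ge\tau_3-km+\kappa\la\ge0$. This contradiction shows that $\pb$ is a ceiling.

We claim that $\pi_x+\pi_y\ge\ell$. Suppose not, so that \eqref{E:sat} holds for both vertices and $a(xy)>0$. Let $X=\{u,u'\}$ and $i_u=\la-c(u)$, and note that $i_x+i_y=2\la-m+c(W)$. By \eqref{E:sat}, the set $U=\{v\in W:\mu(uv)\le\pi_u\}$ has size $s-1+r$ with $r\ge1$, and $r(\pi_u+1)>(s-1+r)\la-a(u,U)$. We deduce that
\begin{equation}\label{E:piu}
(\kappa+1)(\pi_u+1)\ge ki_u-c(W)+1+\min(1,a(u\to u'))\qquad\text{if }(s-1)i_u\ge c(W).
\end{equation}
Indeed, if $r>\kappa$, we may replace $r$ by $\kappa+1$ and use $a(u,U)\le kc(u)-a(u\to u')+c(W)$. If $r\le\kappa$, then $r(\pi_u+1-i_u)>(s-1)i_u-c(W)\ge0$, and replacing $r$ by $\kappa+1$ adds at least $1$ to the left side.

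If \eqref{E:piu} applies to both vertices, then $(\kappa+1)(\ell+1)\ge k(2\la-m)+3\ge\kappa\la+3$, which is false. If it does not apply to $u$, then $i_{u'}>2\la-m+c(W)/2$. So it applies to $u'$ and gives $(\kappa+1)(\pi_{u'}+1)>\kappa\la$, whence $\pi_{u'}\ge\ell$. This proves the claim. In particular $\pb(V)+m\ge\la n-\ell\ge M$.

By the claim and the inequality $\la-\pi_x-\pi_y\le a(xy)$, there are $\alpha\ge\ell-\pi_x$ and $\beta\ge\ell-\pi_y$ with $\alpha+\beta=\min(\ell,a(xy)-\eps)$. Take the following layers.
\begin{itemize}
\item $\eps$ edge layers on $xy$.
\item $\ell-\alpha-\beta$ layers of type B with $|Y|=1$. Each uses a star at one vertex of $X$ that misses the other, and one edge to $W\setminus C$ from a star at the other vertex. There are $c(X)-a(xy)$ stars of the first kind, which is enough.
\item $\alpha$ layers of type A at $x$ and $\beta$ at $y$. Each uses an edge $xy$ and $k-1$ edges to $W$ from a star at its centre.
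\end{itemize}
These can be chosen edge-disjoint because $c(x),c(y)>\ell$. Their sum $q$ has $q(x)=\ell-\alpha$ and $q(y)=\ell-\beta$. So $q\le\pb$, and $q(V)\le M-m$ by \eqref{E:budget}.
\end{proof}

\section{Large orders}\label{S:large}

In this section $s\ge k\ge3$ and $m=\ue$. We begin with $n=2k+1$. Here $M=\la n$, so $p$ is precentral exactly when $d(V)=m$. Also $m=2\la+H$, where $H=\max(1,\lfloor\la/k\rfloor)\le\ell$. We need one more type of layer.

\begin{lemma}\label{L:typeC}
Let $n=2k+1$. Each of the following gives a layer $(R,2-d)$ of index $2$ with $d(V)=5$, which we call type C. In each case $d=0$ outside $R$.
\begin{itemize}
\item $R$ is a $3$-star, with $d=2$ at its centre and $d=1$ at its leaves.
\item $R$ is a triangle $xyw$ with $xy$ doubled, with $d(x)=d(y)=2$ and $d(w)=1$.
\item $R$ has five vertices, each with $d=1$. None is isolated, and any two meet at least two edges between them in total.
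\end{itemize}
\end{lemma}

\begin{proof}
Each function is a cover, and \eqref{E:layer} gives $\Phi(S)=K(j-d(S))+j(k-4)+G$. For $j=1$ this is nonnegative because $G\ge1$ when $d(S)=1$ and $G\ge3$ when $d(S)=2$. For $j=2$ it is at least $G-d(S)\ge0$. For $3\le j<k$ we have $K(5-d(S))+G\ge2$ and $K(j-5)+j(k-4)\ge j^2-2j-5\ge-2$.
\end{proof}

\begin{lemma}\label{L:2k+1}
If $n=2k+1$ and $(\la,k)\ne(2,3)$, then $(V,\A)$ is completable.
\end{lemma}

\begin{proof}
Here $kH\le\la(k-2)$, so $km-\la\le\tau_3$. We build layers in $\la$ steps. After step $i$ their indices sum to $i$. Write the sum of their functions as $i-d_i$, and let $p_i=\la-d_i$, which is a cover. Used edges that lie in these layers are \emph{spent}. A vertex is \emph{open} if unspent used edges join it to at least $k$ vertices. Fewer than $m$ edges are ever spent, so some vertex is always open.

Each step \emph{serves} an open vertex of our choice, increasing $d$ there by at least one and decreasing it nowhere. An ordinary step adds an edge layer at that vertex. Steps $2,4,\ldots,2H$ instead replace the preceding edge layer by a layer of type C. Suppose that the preceding step served $x$ using the edge $xu$, and that $x'$ is now to be served. Adjacency below refers to edges that were unspent before the preceding step.
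\begin{itemize}
\item If $x'=u$, use a $3$-star at $u$ containing $x$.
\item Otherwise, if $x'$ equals or is adjacent to $x$, use a $3$-star at $x$ containing $u$ and $x'$.
\item Otherwise $x$ and $x'$ have a common neighbour $w$, since $2k>n-2$. Use a $3$-star at $x$ containing $u$ and $w$, together with the edge $wx'$.
\end{itemize}
If $u$ is open and another edge $xu$ is unspent, and $x$ and $u$ have a common neighbour, we may instead serve both again by using a triangle.

For any set $Z$, each of these layers has $d(Z)$ plus its number of edges avoiding $Z$ at least as large as its index. So Lemma~\ref{L:short}(iii) gives
\begin{equation}\label{E:save}
\Delta_{p_i}(Z)\ge\tau_3-km+i\ge i-\la\qquad\text{if $Z$ is short for $p_i$ and $3\le|Z|\le k+1$.}
\end{equation}
The function $p_\la$ is solid and precentral. By \eqref{E:save}, it remains to arrange that it has no bad set of size at most $2$. Note that at most $d_i(v)$ edges on any pair containing $v$ have been spent after step $i$.

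\case{Case 1.} Suppose $a^*(X)>2\la k$ for some pair $X=\{x,y\}$. Fewer than $\la(k-2)$ used edges avoid $X$. So a vertex $v\notin X$ has $a(v)<\tau_1$, and has fewer than $\la(k-1)$ used edges avoiding any given vertex of $X$. Also, a pair outside $X$ has $a^*<\la(k+2)\le\tau_2$. By Lemma~\ref{L:short}(i) and (iii), every minimal bad set of size at most $2$ lies in $X$.

Take $\pi_x,\pi_y$ from Lemma~\ref{L:pair} with $h=\la$. By \eqref{E:sat}, while $p_i(u)>\pi_u$ for $u\in X$, the vertex $u$ has unspent edges to at least $k$ of the $2k-1$ vertices outside $X$. In the first $(\la-\pi_x-\pi_y)^+\le a(xy)$ steps, serve both vertices, using edge layers on $xy$ and triangles. Afterwards serve a vertex $u\in X$ with $p_i(u)>\pi_u$ whenever there is one. At the end $p_\la(u)\le\pi_u$ for both vertices, so no subset of $X$ is bad.

\case{Case 2.} Suppose there is no such pair. Whenever $p_i$ has a minimal bad set of size at most $2$, choose one, $T_i$, taking a singleton if possible. Its vertices are open because it is short, and step $i+1$ serves one of them. Suppose that $T_\la$ exists. Then every $T_i$ exists, by Lemma~\ref{L:short}(ii).

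Let $X_i=T_i\cup\cdots\cup T_\la$, which is short for $p_i$. We claim that
\begin{equation}\label{E:greedy}
\Delta_{p_i}(X_i)\le-(\la-i+1)\qquad\text{if }|X_i|\le2 .
\end{equation}
If $T_\la$ is a pair, this follows from Lemma~\ref{L:short}(ii). Otherwise all the sets $T_h$ are singletons. Then $-\Delta_{p_i}(\{v\})$ is at least the number of $h\ge i$ with $T_h=\{v\}$, and we apply Lemma~\ref{L:short}(iv).

If $|X_0|=1$, then $p_\la$ vanishes on $T_\la$, which is impossible. If $|X_0|=2$, then \eqref{E:greedy} gives $a^*(X_0)>\tau_2+\la=2\la k$, which we have excluded. So there is a largest $i$ with $|X_i|\ge3$. Then $|X_i|\le4$, and $T_i\cap X_{i+1}$ is a proper subset of $T_i$. Lemma~\ref{L:short} and \eqref{E:greedy} give $\Delta_{p_i}(X_i)\le-1-(\la-i)$, contrary to \eqref{E:save}.
\end{proof}

\begin{lemma}\label{L:237}
If $(\la,k,n)=(2,3,7)$, then $(V,\A)$ is completable.
\end{lemma}

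\begin{proof}
Let $F$ be the multigraph of the $15$ used edges, and call a pair of multiplicity two a \emph{double}. We take $p$ from a single layer of type C, and must show that there is no minimal bad set $T$ with $t\le4$. Let $z(T)$ be $d(T)$ plus the number of edges of $F$ avoiding $T$. By Lemma~\ref{L:short}, $p>0$ on $T$, and $z(T)$ is at most $8,4,2,2$ for $t=1,2,3,4$ respectively. A vertex with $P=0$ lies in at least four doubles.

\case{Case 1.} Suppose $P(x)=P(y)=0$. By Lemma~\ref{L:edge}, $xy$ is a double, and so $x$ and $y$ have a common neighbour $w$ in $F$. Use this triangle. At most one edge avoids $\{x,y\}$, so $a^*(T)\le4t+1$, which excludes $t\le2$. The triangle itself gives $z(T)\ge3$.

\case{Case 2.} Otherwise, suppose that the constant function $1$ has a bad set of size at most $2$. Either exactly one vertex $x$ has $P(x)=0$, or none does and a pair $\{x,y\}$ is bad. In the latter case $a(xy)=1$, and each of $x,y$ lies in three doubles. In both cases $F-x$ has at most $8$ edges. Use the $3$-star at $x$ whose leaves are the three neighbours of largest degree in $F-x$. Its other neighbours have degree at most $4$ in $F-x$, so $y$, if defined, is a leaf. This star gives $z(T)\ge3$, so $t\le2$.

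No leaf is a bad singleton. The other neighbours of $x$ have $a\le6=\tau_1$. A non-neighbour has $P\ge2$ by Lemma~\ref{L:edge} if $P(x)=0$, and has $a\le4$ otherwise. So $t=2$.

If $P(x)=0$, then two doubles at $x$ avoid $T$, and either $T$ contains a leaf or a third neighbour of $x$ lies outside $T$. If $y\in T$, then $d(T)\ge1$ and two doubles at $x$ avoid $T$. If $y$ is defined and $y\notin T$, then $xy$ and a double at each of $x,y$ avoid $T$. In every case $z(T)\ge5$, a contradiction.

\case{Case 3.} Otherwise, choose a pair $\{u,v\}$ minimising $a^*(\{u,v\})$ and then $a(u)+a(v)$. Averaging gives $a^*(\{u,v\})\le7$. So $R=F-u-v$ has at least $8$ edges, and any two of its vertices meet at least two of them. If $w$ were isolated in $R$, minimality would leave no edges between $\{u,v,w\}$ and the other four vertices. Those four would then contain all five stars, which is impossible. So $R$ gives a layer of type C, with $p=2$ on $\{u,v\}$ and $p=1$ elsewhere.

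The vertex $u$ has minimum degree in $F-v$, so $a(u)-a(uv)\le(15-a(v))/3$. If $a(u)\ge6$, then $a(uv)=2$, $a(v)\le3$, and $u$ has degree $4$ in $F-v$. Some other vertex $w$ then has degree $4$ in $F-v$, and $a(w)\le5$, contrary to our choice. So $a(u)\le5$, and likewise $a(v)\le5$.

Since $a^*(\{u,v\})\le7$, the set $T$ is not contained in $\{u,v\}$. By the assumption of this case and the bounds on $z(T)$, it meets $\{u,v\}$, say in $u$, and has one or two other vertices $w,w'$. Let $D$ count the doubles joining these other vertices to $S$.
\begin{itemize}
\item If $T=\{u,w\}$, then $\Delta(T)\ge5-a(u)\ge0$, because $P(w)\ge1$.
\item If $T=\{u,v,w\}$, then $\Delta(T)\ge7-a^*(\{u,v\})\ge0$.
\item If $T=\{u,v,w,w'\}$, then badness means $a^*(\{u,v\})+a(ww')+D\ge13$. So $D\ge4$ and $a^*(T)\ge13+D>15$.
\item If $T=\{u,w,w'\}$, then badness means $a(u)+a(ww')+D\ge11$. So $D\ge4$ and $a^*(T)\ge11+D$. This forces $D=4$, $a(u)=5$ and $a(S)=0$, so the degrees in $S$ sum to at most $13$. Some $x\in S-v$ then has $a(x)\le\lfloor(13-a(uv))/3\rfloor\le\min(4,5-a(uv))$. The pair $\{x,v\}$ contradicts the choice of $\{u,v\}$.\qedhere
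\end{itemize}
\end{proof}

\begin{lemma}\label{L:large}
If $n\ge2k+2$, then $(V,\A)$ is completable.
\end{lemma}

\begin{proof}
The order $8$ is not feasible for $(\la,k)=(2,3)$. So \eqref{E:km} gives $km\le\tau_3$. By Lemma~\ref{L:short}(iii), no function $p\le\la$ has a short bad set with $3\le t\le s+1$. Also \eqref{E:km} gives $M-m\ge\la(n-2)$.

The function $\min(\la,P)$ is a cover with no bad singleton. Some pair $X=\{x,y\}$ contains all its bad pairs and all vertices with $P<\la$. For otherwise there would be two bad pairs, or a bad pair and one such vertex outside it, or three such vertices. After increasing the function to $\la$ at these single vertices, Lemma~\ref{L:short} would give a short bad set of size $3$ or $4$.

Take $\pi_x,\pi_y$ from Lemma~\ref{L:pair} with $h=\la$. Let $\pb$ have these values on $X$ and equal $\la$ elsewhere. Then no function $p\le\pb$ has a bad set of size at most $s+1$. Let $X_0=\{u\in X:\pi_u<\la\}$. By \eqref{E:sat}, $a(u,V\setminus X)>\la(s-1)$ for each $u\in X_0$.

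Choose $\la$ used edges of which at least $\la-\pi_u$ meet each $u\in X$. This is possible if we start with $(\la-\pi_x-\pi_y)^+\le a(xy)$ copies of $xy$. Their edge layers sum to a solid $q\le\pb$ with $q(V)=\la(n-2)$. So we are done if $\pb(V)\ge M-m$.

Suppose $\pb(V)<M-m$. Then $\pb$ has no bad set, and Theorem~\ref{T:hall} gives a corresponding packing of stars in $L$. Since $\pi_x+\pi_y\ge\mu(xy)$, we can exchange leaves so that this packing covers all the edges $xy$. Delete from $L$ the stars of the packing centred in $X_0$, and call the result $L'$. Let $W=V\setminus X_0$ and $\xi=|X_0|$.

The function $p=\la1_W$ is a cover of $L'$ with no bad set. For $v\in W$ let $\iota(v)=\deg_{L'}(v)-kp(v)$. Repeatedly increase $p$ by one at a vertex of $W$ where $\iota$ is largest, until $kp(V)=|E(L')|$. Let $\Theta$ be the final maximum of $\iota$, so that $\iota\ge\Theta-k$ at every vertex where $p$ was increased. In $L'$ we have $\Delta(T)=\iota(T\cap W)-e(T\cap W)$, and $\iota(W)=e(W)$.

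Suppose $T\subseteq W$ is a minimal bad set. Now put $S=W\setminus T$, $j=|S|$ and $A=a(W)/\la$. By \eqref{E:km},
\begin{equation}\label{E:A}
A\le(2-\xi)s+\xi+k/2 .
\end{equation}
The set $T$ contains a vertex $v$ where $p$ was increased, and minimality gives $\iota(v)<\la(t-1)$. So $\Theta\le\la(t-1)+k-1$. On the other hand,
\begin{equation}\label{E:iota}
j\Theta\ge\iota(S)>e(W)-e(T)\ge\la\left(\tbinom j2+jt-A\right).
\end{equation}
The strict inequality also gives $e(S)+\la\xi j>kp(S)\ge k\la j$. Using $k-1\le\la(k-1)/2$, we conclude that
\begin{equation}\label{E:B1}
j\ge2(k-\xi)+2,\qquad A>j(j+2-k)/2 .
\end{equation}
If $\xi=2$, these give $A>k(k-1)$, contrary to \eqref{E:A}. So $\xi\le1$ and $j\ge2k$.

If $t\le j$, then $s\le2j+\xi-k-1$. So \eqref{E:A} gives $A\le4j-\frac32k-2$ when $\xi=0$, and $A<2j$ when $\xi=1$. Both contradict \eqref{E:B1}. Hence $t>j$.

Every $u\in W$ satisfies
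\[\iota(u)\ge\la\bigl(t+\tfrac12(j-2)-A/j\bigr)-k-a(u,W-u).\]
This follows from \eqref{E:iota} if $p(u)>\la$, and from $j\ge2k$ if $p(u)=\la$. Sum over $T$, and use $\iota(T)<e(T)$, $k\le\la k/2$ and $t+j=n-\xi$. We obtain
\[\tfrac12(s-\xi)<A\left(\tfrac1j+\tfrac1t\right).\]
If $\xi=1$, this and \eqref{E:A} give $s(k-2)<2k+2$, so $s<8$, while \eqref{E:B1} gives $s>12$. If $\xi=0$ and $k\ge4$, then $\frac1j+\frac1t<\frac15$ and we get $s<k$. If $\xi=0$ and $k=3$, then $\frac1j+\frac1t\le\frac{17}{72}$ and we get $s\le12$, while \eqref{E:B1} gives $s\ge14$. Each case is impossible, so $L'$ has a $k$-star decomposition by Theorem~\ref{T:hall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Lemma~\ref{L:ex2} gives the uncompletable partial designs. At the start of Section~\ref{S:strategy} we dealt with $s=0$ and reduced the rest to partial designs with exactly $u_\la(n,k)$ stars. Lemma~\ref{L:s1} covers $s=1$, and Lemma~\ref{L:k2} covers the remaining orders for $k=2$.

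Let $k\ge3$ and $s\ge2$. If $\omega_0<\ell$, apply Lemma~\ref{L:easyodd} or \ref{L:weights}. If $\omega_0\ge\ell$ and $s<k$, apply Lemmas~\ref{L:noheavy}--\ref{L:II}. If $s\ge k$, apply Lemma~\ref{L:2k+1}, \ref{L:237} or \ref{L:large}.
\end{proof}

\section{Conclusion}

Theorem~\ref{T:main} and the result of \cite{DH} together give the size of a smallest uncompletable partial $k$-star design for every order and every index. We have not tried to describe all the examples of this size. For $n\ge2k+1$ ours are blocked at a single pair of vertices, and it would be interesting to know how many stars are needed before an obstruction of another kind can occur.

\end{document}
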